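\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\wt}{wt}

\title{Modified method of simplest equation for nonlinear partial
differential equations: Admissible degrees and solitary waves of
arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modified method of simplest equation seeks traveling waves $u=F(g)$ with
$g'^2=P(g)$, where $F$ and $P$ are polynomials. Its balance equation relates
the two degrees but leaves infinitely many cases to examine. We show that every
such wave has an essentially unique primitive representation, whose degree is
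controlled by the denominators of the roots of an explicit polynomial. For a
large class of equations this makes the method finite. For the higher order
Korteweg--de Vries (Olver) equation, the method gives only Weierstrass waves
and their degenerations, in all degrees, unless there is a rational Fuchs index
in $(0,4)\setminus\{2\}$. This exceptional set is exact. For each of its
elements we construct an Olver equation with that index and with a real
analytic solitary wave that is not of Weierstrass type. Every degree
$\deg P\ge4$ is needed for some Olver equation, and the algebraic curve
relating $u$ and $u'$ can have any genus. We also obtain periodic waves of
genus two.
\end{abstract}

\section{Introduction}

Most nonlinear wave equations are not integrable, and their known exact
solutions are usually traveling waves that also satisfy an equation of lower
order. Kudryashov's method of simplest equation \cite{kudr} rests on this
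observation. So do its modified version \cite{vdv}, the later Simple Equations
Method \cite{sesm}, and the subequation method of Musette and Conte \cite{mc}.

We recall the version of Vitanov, Dimitrova and Vitanov \cite{vdv}. The
substitution $u=u(\xi)$, $\xi=x+\nu t$, turns a polynomial partial differential
equation with constant coefficients into
\begin{equation}\label{E}
E(u,u',\dots,u^{(n)})=0,\qquad E\in\C[u_0,\dots,u_n].
\end{equation}
One looks for nonconstant solutions of the form
\begin{equation}\label{ansatz}
u=F(g),\qquad g'^2=P(g),\qquad \deg F=q,\quad \deg P=m .
\end{equation}
The basic theorem of \cite{vdv} states that $u^{(k)}=K_k(g)+g'Z_k(g)$ with
polynomials $K_k,Z_k$. For given $q$ and $m$ the problem is therefore
algebraic. The theorem does not say which $q$ and $m$ have to be tried. The
main application in \cite{vdv} is the Olver equation \cite{olver}
\begin{equation}\label{olver}
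u_t+u_x+\alpha_0uu_x+\alpha_1u_xu_{xx}+\alpha_2uu_{xxx}+\alpha_3u^2u_x
+\alpha_4u_{xxx}+\alpha_5u_{xxxxx}=0 .
\end{equation}
Here the balance equation gives only $m=q+2$, and particular solutions were
obtained for $m=3,4,5,6$. Two questions remain. Can the search over $m$ be
stopped? Does a large $m$ ever give a new wave?

The closest earlier results are the following. Elliptic waves of
(\ref{olver}) were studied by Kudryashov, Soukharev and Demina \cite{ksd}, and
solitary waves by Khusnutdinova, Stepanyants and Tranter \cite{kst}. A subfamily
of the traveling wave equations arises from the H\'enon--Heiles system. For it,
Timoshkova and Vernov \cite{tv} found solutions with $q=2$, $m=4$ that do not
reduce to $q=1$, and observed that they occur at integer Fuchs indices. Demina
and Kudryashov \cite{dk} classified its elliptic solutions up to order six. For
all the exact solutions in these works the curve relating $u$ and $u'$ has
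genus at most one. Waves lying on an arbitrary algebraic curve were considered
by Gasull and Giacomini \cite{gg}. Demina \cite{dem1,dem2,dem3} finds such curves
from the Puiseux expansions of $u'$ near $u=\infty$, and we take this idea from
her work. Counting the expansions bounds the degree of the curve when there are
finitely many of them. A positive rational Fuchs index can introduce a free
coefficient, and then the count gives no bound. Our bound allows such indices.
It uses the fact that for (\ref{ansatz}) all expansions of $u'^2$ are conjugate.

We answer both questions in the affirmative.
\begin{itemize}
\item For each equation of a large class, an explicit finite list of degrees
gives every solution of the form (\ref{ansatz}) (Theorem~\ref{basic} and its
Corollary).
\item For (\ref{olver}) with $\alpha_3\alpha_5\ne0$, the case $m=3$ gives every
such solution unless there is a rational Fuchs index in $(0,4)\setminus\{2\}$
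(Theorem~\ref{collapse}).
\item Each of these indices does occur with a new solution. Over the family
(\ref{olver}), every degree and every genus is attained by real solitary waves
(Theorem~\ref{family}). To our knowledge, no waves of (\ref{olver}) lying on a
curve of genus at least two were known.
\end{itemize}

Sect.~2 contains the basic theorem and the finite form of the method. In
Sect.~3 we calculate the polynomials needed to apply it. Sect.~4 treats the two
equations considered in \cite{vdv}, and Sect.~5 contains concluding remarks.

\section{Formulation of the method}
\subsection{Proof of the basic theorem}

Functions of $\xi$ are understood as analytic germs, and constants are complex
unless stated otherwise. The derivative of $F$ with respect to its argument is
written $F_g$. The least common denominator of a set of rational numbers is
written $\den(\cdot)$. From (\ref{ansatz}),
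\begin{equation}\label{two}
u'^2=PF_g^2,\qquad u''=PF_{gg}+\tfrac12P_gF_g .
\end{equation}
One wave can have many representations (\ref{ansatz}). We call a representation
\emph{primitive} if $g\in\C(u,u'^2)$.

\begin{lemma}\label{prim}
For every representation (\ref{ansatz}) there are polynomials $H,F_0,P_0$ such
that, with $G=H(g)$,
\[
u=F_0(G),\qquad G'^2=P_0(G)
\]
is a primitive representation. A primitive representation is unique up to an
affine change of $G$.
\end{lemma}

\begin{proof}
By (\ref{two}), the field $L=\C(u,u'^2)$ lies in $\C(g)$. By L\"uroth's theorem
$L=\C(G)$, where $G=H(g)$ and $H$ is rational. After a M\"obius transformation
we may assume $H(\infty)=\infty$.

Suppose that $R$ is rational and $R\circ H$ is a polynomial. Every preimage under
$H$ of a pole of $R$ is a pole of $R\circ H$, so it equals $\infty$. Since $H$ maps
the sphere onto itself, $R$ is a polynomial. If $R$ is nonconstant, we also get
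$H^{-1}(\infty)=\{\infty\}$, so $H$ is a polynomial.

Applying this to $F=F_0\circ H$ shows that $F_0$ and $H$ are polynomials. Next,
$G'^2=u'^2/(dF_0/dG)^2$ lies in $L$, so $G'^2=P_0(G)$ with $P_0$ rational. As
$P_0\circ H=PH_g^2$, the function $P_0$ is a polynomial. Finally, two generators
of $L$ differ by a M\"obius transformation. If $u$ is a polynomial in both, this
transformation fixes $\infty$.
\end{proof}

The numbers $q$ and $m$ of a primitive representation thus depend only on the
wave, and no representation has smaller $q$. We have $q=1$ exactly when $u'^2$ is
a polynomial in $u$. For a primitive representation $\C(u,u')=\C(g,g')$, and we
call the genus of this field the \emph{genus of the wave}. Lemma~\ref{prim} and
(\ref{two}) also show that
\begin{equation}\label{second}
u''\in\C(u,u'^2).
\end{equation}

The field of formal Puiseux series in $1/u$ is algebraically closed. Hence
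$\C(u,u')$ can be embedded in it over $\C(u)$. Fix an embedding and let $\psi$ be
the image of $u'$. The derivations $d/d\xi$ and $\psi\,d/du$ agree on $\C(u)$, so
they agree on its algebraic extension $\C(u,u')$.

\begin{lemma}\label{series}
For a primitive representation,
\begin{equation}\label{psi}
\psi=\kappa u^{1+\lambda}\Big(1+\sum_{s>0}\gamma_su^{-s}\Big),\qquad
\lambda=\frac{m-2}{2q},\quad\kappa\ne0,
\end{equation}
and $q$ is the least common denominator of $2\lambda$ and all $s$ with
$\gamma_s\neq0$.
\end{lemma}

\begin{proof}
Inversion of series shows that each of the $q$ roots $g$ of $F(g)=u$ is a Laurent
series in $u^{-1/q}$ with leading exponent $1/q$. Since $\psi^2=PF_g^2$ has degree
$m+2q-2$ in $g$, we get (\ref{psi}) with $2\lambda$ and all $s$ in $\frac1q\Z$. So
their least common denominator $q^*$ divides $q$. On the other hand, $\psi^2$ is
a Laurent series in $u^{-1/q^*}$, and hence so is $g\in\C(u,\psi^2)$. Its leading
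exponent is $1/q$, so $q$ divides $q^*$.
\end{proof}

We call the numbers $s$ with $\gamma_s\ne0$ the \emph{exponents} of the wave. To
locate them we use the Newton polygon method for differential equations (see,
e.g., \cite{gs}). For a monomial $M=u_0^{i_0}\cdots u_n^{i_n}$ put
$\deg M=\sum i_k$ and $\wt M=\sum ki_k$. For $\lambda\in\Q$, let $\delta$ be the
maximum of $\deg M+\lambda\wt M$ over the monomials of $E$, and let $E_\lambda$
be the sum of the terms that attain it. Define
\begin{equation}\label{rec}
\begin{aligned}
c_0&=1,& c_{k+1}&=(1+k\lambda)c_k,\\
e_0(s)&=0,& e_{k+1}(s)&=c_{k+1}+(1+k\lambda-s)e_k(s),
\end{aligned}
\end{equation}
and put $z=(c_0,\kappa c_1,\dots,\kappa^nc_n)$. A pair $(\lambda,\kappa)$ with
$\kappa\ne0$ is a \emph{balance} if $E_\lambda(z)=0$. Its \emph{index
polynomial} is
\begin{equation}\label{Phi}
\Phi(s)=\sum_{k=1}^n\kappa^ke_k(s)\,\frac{\partial E_\lambda}{\partial u_k}(z).
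\end{equation}
Finally, put $\omega=2\lambda$ if the weights of all monomials of $E$ have the
same parity, and $\omega=\lambda$ otherwise.

\begin{theorem}\label{basic}
Let (\ref{ansatz}) be a primitive representation of a solution of (\ref{E}), and
let $\lambda,\kappa$ be as in (\ref{psi}). Then $(\lambda,\kappa)$ is a balance.
If its index polynomial $\Phi$ is not identically zero, the following hold.
\begin{enumerate}
\item[(a)] There is a set $S$, possibly empty, of positive rational roots of
$\Phi$ such that $\den(\omega,S)$ equals $q$ or $2q$. It equals $q$ when
$\omega=2\lambda$.
\item[(b)] If $\omega$ is an integer and $q>1$, the wave has a non-integer
exponent. The smallest one, $\sigma$, satisfies $\Phi(\sigma)=0$ and
$0<\sigma<1+2\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a series $\phi$ put $U_k[\phi]=(\phi\,d/du)^ku$ and
$E[\phi]=E(U_0[\phi],\dots,U_n[\phi])$. Then $E[\psi]=0$. We write $o(1)$ for a
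series containing only negative powers of $u$. Induction on $k$ gives
\begin{equation}\label{lead}
U_k[\psi]=\kappa^ku^{1+k\lambda}(c_k+o(1)).
\end{equation}
Hence $E[\psi]=u^\delta(E_\lambda(z)+o(1))$, and $(\lambda,\kappa)$ is a balance.

\emph{Claim.} Let $\Gamma$ be a subgroup of $\Q$ containing $1$ and $\omega$. If
$\sigma$ is the smallest exponent outside $\Gamma$, then $\Phi(\sigma)=0$.

Let $\phi$ be obtained from (\ref{psi}) by deleting all terms with $s\ge\sigma$.
Then (\ref{lead}) holds for $\phi$ too. We have
\[
U_{k+1}[\psi]-U_{k+1}[\phi]=(\psi-\phi)\frac{d}{du}U_k[\psi]
+\phi\frac{d}{du}\big(U_k[\psi]-U_k[\phi]\big),
\]
so induction and (\ref{rec}) give
\[
U_k[\psi]-U_k[\phi]=\gamma_\sigma\kappa^ku^{1+k\lambda-\sigma}
\big(e_k(\sigma)+o(1)\big).
\]
Replacing the factors of each monomial of $E$ one at a time, we obtain
\begin{equation}\label{diff}
-E[\phi]=E[\psi]-E[\phi]
=\gamma_\sigma u^{\delta-\sigma}\big(\Phi(\sigma)+o(1)\big).
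\end{equation}
A monomial $M$ contributes to $E[\phi]$ only powers $u^r$ with
$r\in\deg M+\lambda\wt M+\Gamma$. By the choice of $\omega$, this coset is
$\delta+\Gamma$. So $u^{\delta-\sigma}$ does not occur in $E[\phi]$, and
(\ref{diff}) proves the Claim.

(a) Let $S$ be the set of exponents that are roots of $\Phi$, and let $\Gamma$ be
generated by $1$, $\omega$ and $S$. Then $\Gamma=\frac1N\Z$ with
$N=\den(\omega,S)$. By the Claim, $\Gamma$ contains every exponent. By
Lemma~\ref{series} it is therefore generated by $1/q$ and $\omega$. Since
$2\lambda\in\frac1q\Z$, assertion (a) follows.

(b) Here $2\lambda$ is an integer, so $\sigma$ exists by Lemma~\ref{series}. The
Claim with $\Gamma=\Z$ gives $\Phi(\sigma)=0$. The highest non-integer power in
$u''=\frac12\,d(\psi^2)/du$ occurs in the nonzero term
\[
\kappa^2\gamma_\sigma(2+2\lambda-\sigma)\,u^{1+2\lambda-\sigma}.
\]
Subtract from $u''$ its terms with nonnegative integer powers of $u$. By
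(\ref{two}), what remains is a nonzero polynomial in $g$. Its leading power of
$u$ is therefore nonnegative, and by construction it is not an integer. So this
power is $1+2\lambda-\sigma$, and it is positive.
\end{proof}

\begin{corollary}
Let $j\in\{0,1\}$, $n>j$, $d\ge2$ and $\lambda_0=(d-1)/(n-j)$. Suppose that $E$
contains the monomials $u_n$ and $u_0^{d-j}u_1^j$, and that all its other
monomials satisfy
\[
j\le\wt M<n,\qquad \deg M+\lambda_0\wt M\le1+n\lambda_0 .
\]
Then there are at most $n$ balances, all with $\lambda=\lambda_0$ and
$\Phi\not\equiv0$. Hence Theorem~\ref{basic} leaves only finitely many pairs
$(q,m)$ for primitive representations.
\end{corollary}

\begin{proof}
For $\lambda>\lambda_0$ the polynomial $E_\lambda$ is a constant multiple of
$u_n$, and $c_n>0$. For $\lambda<\lambda_0$ it is a constant multiple of
$u_0^{d-j}u_1^j$, and $c_0=c_1=1$. Neither case gives a balance. For
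$\lambda=\lambda_0$, the expression $E_\lambda(z)$ has degree $n$ in $\kappa$.
Moreover $\partial E_\lambda/\partial u_n$ is a nonzero constant and
$\deg e_k=k-1$, so $\Phi$ has degree exactly $n-1$.
\end{proof}

The Corollary covers the generalized Korteweg--de Vries, Kuramoto--Sivashinsky,
Kawahara, Fisher and Swift--Hohenberg equations, as well as (\ref{olver}) with
$\alpha_3\alpha_5\ne0$. Some hypothesis on $E$ is necessary. For every $q\ge2$,
the equation $\det(u^{(i+k)})_{i,k=0}^2=0$ has the solution $u=g+g^q$ with
$g=e^\xi$. This representation is primitive by (\ref{second}), because
$q^2u-u''=(q^2-1)g$.

\subsection{Finite form of the method}

For an equation covered by the Corollary, the following steps give all
nonconstant solutions of the form (\ref{ansatz}), of all degrees.
\begin{enumerate}
\item Find the nonzero roots $\kappa$ of $E_{\lambda_0}(z)=0$.
\item For each $\kappa$, find the positive rational roots of $\Phi$.
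\item List the values of $q$ allowed by Theorem~\ref{basic}, and keep those for
which $m=2+2\lambda_0q$ is an integer.
\item For each pair $(q,m)$, reduce (\ref{E}) to $W_0(g)+g'W_1(g)=0$ with
polynomials $W_0,W_1$, as in \cite{vdv}.
\item Solve the algebraic system $W_0\equiv W_1\equiv0$. In the case $P=Q^2$,
$g'=Q(g)$, with a polynomial $Q$, solve $W_0+QW_1\equiv0$ instead.
\end{enumerate}
The last step loses no solutions, since $1$ and $g'$ are linearly independent
over $\C(g)$ when $P$ is not a square.

\section{Calculation of the polynomials $e_k$ from Eq.~(\ref{rec})}

For any $\lambda$ we have $c_1=1$, $c_2=1+\lambda$,
$c_3=(1+\lambda)(1+2\lambda)$ and
\begin{equation}\label{egen}
e_1=1,\qquad e_2=2+2\lambda-s,\qquad e_3=c_3+(1+2\lambda-s)(2+2\lambda-s).
\end{equation}
For $\lambda=\frac12$ we get $c_2=\frac32$, $c_3=3$, $c_4=\frac{15}2$ and
\begin{equation}\label{ehalf}
e_2=3-s,\qquad e_3=s^2-5s+9,\qquad e_4=\tfrac12(4-s)(2s^2-7s+15).
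\end{equation}

\section{Examples}
\subsection{Generalized Korteweg--de Vries equation}

For $u_t+Au^pu_x+u_{xxx}=0$, with $A\ne0$ and a positive integer $p$, we have
$E=u_3+Au_0^pu_1+\nu u_1$. Thus $\lambda=p/2$, $\omega=p$ and $A=-\kappa^2c_3$. By
(\ref{egen}),
\[
\Phi(s)=\kappa^3(e_3-c_3)=\kappa^3(p+1-s)(p+2-s).
\]
Both roots are integers, so the choice $q=1$ made in \cite{vdv} loses nothing.
This agrees with direct integration of the equation.

\subsection{Application to the higher order Korteweg--de Vries equation}

From now on $\alpha_3\alpha_5\ne0$. One integration of (\ref{olver}) gives
\begin{equation}\label{ode}
\alpha_5u''''+(\alpha_2u+\alpha_4)u''+\frac{\alpha_1-\alpha_2}{2}u'^2
+\frac{\alpha_3}{3}u^3+\frac{\alpha_0}{2}u^2+(1+\nu)u=\text{const}.
\end{equation}
For each root $a$ of
\begin{equation}\label{quad}
45\alpha_5a^2+3(\alpha_1+2\alpha_2)a+2\alpha_3=0
\end{equation}
define the cubic polynomial
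\begin{equation}\label{Psi}
\Psi_a(s)=\alpha_5a(4-s)(2s^2-7s+15)+2\alpha_2(2-s)+2\alpha_1 .
\end{equation}
In the terminology of the Painlev\'e test, the Fuchs indices of the branch
$u\sim4/(a\xi^2)$ of (\ref{ode}) are $-1$ and twice the roots of $\Psi_a$.

\begin{theorem}\label{collapse}
Let (\ref{ansatz}) be a primitive representation of a traveling wave of
(\ref{olver}), of any speed. Then $m=q+2$, and one of the following holds for a
root $a$ of (\ref{quad}).
\begin{enumerate}
\item[(i)] $q=1$, and $u$ is an affine function of a Weierstrass function
$\wp(\xi-\xi_0)$, possibly degenerate.
\item[(ii)] $q=\den(S)>1$ for a set $S$ of positive rational roots of $\Psi_a$.
The smallest non-integer exponent $\sigma$ of the wave belongs to $S$, and
$\sigma\in(0,2)\setminus\{1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Corollary applies to (\ref{ode}) with $n=4$, $j=0$, $d=3$. Hence
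$\lambda=\frac12$, that is, $m=q+2$. All weights are even, so
$\omega=2\lambda=1$. Put $a=\kappa^2$. By Sect.~3,
\begin{align*}
E_\lambda(z)&=\tfrac{15}{2}\alpha_5a^2+\tfrac32\alpha_2a
+\tfrac12(\alpha_1-\alpha_2)a+\tfrac13\alpha_3,\\
\Phi(s)&=\alpha_5a^2e_4+\alpha_2ae_2+(\alpha_1-\alpha_2)a=\tfrac12a\Psi_a(s).
\end{align*}
So the balance equation is (\ref{quad}). If $q=1$, then $u'^2$ is a cubic
polynomial in $u$, which gives (i). If $q>1$, Theorem~\ref{basic} gives (ii),
with $S$ the set chosen in its proof.
\end{proof}

Put $\Delta=(\alpha_1+2\alpha_2)^2-40\alpha_3\alpha_5$. We note two consequences.

First, let $\alpha_1,\alpha_2,\alpha_3,\alpha_5$ be rational. The coefficient of
$a$ in (\ref{Psi}) does not vanish for $0<s<2$, so case (ii) forces $a$ to be
rational. Then $\Delta$ is the square of a rational number. Surface gravity waves
have, in dimensionless variables \cite{kst},
\[
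(\alpha_1,\alpha_2,\alpha_3,\alpha_5)
=\big(\tfrac{23}{24},\tfrac5{12},-\tfrac38,\tfrac{19}{360}\big),
\qquad\Delta=\tfrac{2305}{576}.
\]
As $2305$ is not a square, no value of $m$ adds anything to the case $m=3$ for
this equation.

Second, the explicit solutions with $m=4,5,6$ in \cite{vdv} are all stated for
$\Delta=0$. Then $\alpha_5a=-(\alpha_1+2\alpha_2)/30$, and the nonzero roots of
$\Psi_a$ satisfy
\[
2s^2-15s+43=\frac{60\alpha_2}{\alpha_1+2\alpha_2}.
\]
Unless the right side is a rational number between $21$ and $43$, every solution
(\ref{ansatz}) with $\Delta=0$ is therefore a wave of the case $m=3$ written in
another variable.

\subsection{Case of arbitrary $m$}

We now show that case (ii) occurs for every rational
$\sigma\in(0,2)\setminus\{1\}$ and for every $q\ge2$. The shift $u=b_0+v$
preserves the form of (\ref{ode}). It replaces $\alpha_4$, $\alpha_0$ and $1+\nu$
by
\begin{equation}\label{shift}
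\beta_4=\alpha_4+\alpha_2b_0,\quad \beta_0=\alpha_0+2\alpha_3b_0,\quad
\beta=1+\nu+\alpha_0b_0+\alpha_3b_0^2 ,
\end{equation}
respectively.

\begin{theorem}\label{family}
Let $0<\ell<q$ be coprime integers, let $\rho=\ell/q$, and let $b_0$ be real. Take
in (\ref{olver})
\begin{equation}\label{coef}
\begin{gathered}
\alpha_1=120\rho^3-28\rho^2-4\rho-36,\qquad \alpha_2=-76\rho^2+2\rho-12,\\
\alpha_3=90\rho^2(3-2\rho),\qquad\alpha_5=4,\qquad
\alpha_4=-\alpha_2b_0,\qquad\alpha_0=-2\alpha_3b_0 .
\end{gathered}
\end{equation}
Then for every $A>0$ the equation has the traveling wave
\begin{equation}\label{wave}
u=b_0+Aq^2\Big(\frac{g^\ell}{3-2\rho}-g^q\Big),\qquad
g'^2=A\big(g^{\ell+2}-g^{q+2}\big),
\end{equation}
where $\nu=\alpha_3b_0^2-1$ and $g$ is the nonconstant solution with $g(0)=1$. It
has the following properties.
\begin{enumerate}
\item[(a)] The wave is real analytic and even on the real line, and
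\[
u-b_0\sim\frac{4}{\rho^2(3-2\rho)\,\xi^2}\qquad(\xi\to\pm\infty).
\]
\item[(b)] The representation is primitive, so no representation with $m<q+2$
exists. The smallest exponent of the wave is $2(1-\rho)$.
\item[(c)] For $\ell=1$ the genus of the wave is $\lfloor(q-1)/2\rfloor$. If also
$q\ge3$, then $u$ is not an algebraic function of $\xi$, of an exponential
$e^{c\xi}$, or of an elliptic function of $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The three quantities (\ref{shift}) vanish. By (\ref{ode}) and (\ref{coef}), it
is therefore enough to show that $v=u-b_0$ satisfies
\begin{equation}\label{target}
4v''''-(76\rho^2-2\rho+12)vv''+(60\rho^3+24\rho^2-3\rho-12)v'^2
+30\rho^2(3-2\rho)v^3=0 .
\end{equation}
Put
\[
\theta=\frac gq\frac{d}{dg},\qquad Y=\frac{(1-\rho)Aq^2}{3-2\rho}\,g^\ell,
\qquad R=\Big(\frac{qg'}{g}\Big)^2=Aq^2(g^\ell-g^q).
\]
Then
\[
\theta Y=\rho Y,\qquad \theta v=v-Y,\qquad R=v+2Y,\qquad
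\theta R=v+(2\rho-1)Y .
\]
For a polynomial $f$ in $g$ we have $f'^2=R(\theta f)^2$ and
$f''=R\,\theta^2f+\frac12(\theta R)(\theta f)$. This gives
\begin{align}
v'^2&=(v+2Y)(v-Y)^2=v^3-3vY^2+2Y^3,\label{r1}\\
2v''&=3v^2-3(1+2\rho)Y^2,\label{r2}\\
(Y^2)''&=\rho(4\rho+1)vY^2+\rho(10\rho-1)Y^3.\label{r3}
\end{align}
Eliminating $Y^3$ from (\ref{r3}) by means of (\ref{r1}), we find
\[
2(Y^2)''=\rho(38\rho-1)vY^2+\rho(10\rho-1)(v'^2-v^3).
\]
Differentiate (\ref{r2}) twice, insert the last formula, and eliminate $Y^2$ by
means of (\ref{r2}). The result is
\begin{align*}
4v''''={}&12v'^2+12vv''-\rho(38\rho-1)\,v\,(3v^2-2v'')\\
&-3\rho(1+2\rho)(10\rho-1)(v'^2-v^3).
\end{align*}
Collecting terms gives (\ref{target}).

(a) The polynomial $P=A(g^{\ell+2}-g^{q+2})$ is positive on $(0,1)$. It has a
simple zero at $1$ and a multiple zero at $0$. Hence the solution of
$g''=\frac12P_g$, $g(0)=1$, $g'(0)=0$ is even and real analytic, exists for all
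real $\xi$, and decreases to $0$ as $|\xi|\to\infty$. It is given by
\[
\sqrt A\,|\xi|=\int_g^1\frac{d\tau}{\sqrt{\tau^{\ell+2}-\tau^{q+2}}}.
\]
Thus $g^\ell\sim4/(A\ell^2\xi^2)$, which yields the stated asymptotics.

(b) Let $L=\C(u,u'^2)$. By (\ref{second}) and (\ref{r2}), $Y^2\in L$. Then
$Y^3\in L$ by (\ref{r1}), so $Y\in L$. Hence $g^\ell\in L$, and $g^q\in L$ by
(\ref{wave}). As $\ell$ and $q$ are coprime, $g\in L$. Any other representation
is related to this one by a polynomial $H$ as in Lemma~\ref{prim}. Comparing
degrees in the identity $P_0\circ H=PH_g^2$ from its proof shows that it has
$m=2+q\deg H\ge q+2$. Near $u=\infty$ we have $Y=cv^\rho(1+o(1))$ with $c\ne0$, so
(\ref{r1}) gives
\[
v'^2=v^3\big(1-3c^2v^{-2(1-\rho)}(1+o(1))\big).
\]
This proves the assertion on the exponent for the wave $v$ measured from its
background level $b_0$, which is the sense intended in (b). Passing from $v$ to
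$u$ adds only integer exponents below $2(1-\rho)$. So for $\rho\ne\frac12$ the
smallest non-integer exponent of $u$ is $\sigma=2(1-\rho)$.

(c) For $\ell=1$ put $w=g'/(\sqrt A\,g)$. Then $\C(u,u')$ is the function field of
the compact curve $X$ defined by $w^2=g(1-g^{q-1})$. The right side has $q$ simple
zeros, so the genus is $\lfloor(q-1)/2\rfloor$. The differential
$d\xi=dg/(\sqrt A\,gw)$ has a double pole at the point $g=0$ of $X$ and no other
pole.

Suppose that $u$ is algebraic over $\C(f)$, where $f$ is $\xi$, $e^{c\xi}$ or
$\wp(\xi)$. The last case includes all elliptic functions. Then $\C(u,u',f,f')$
is the function field of a finite cover of $X$, and on this cover $d\xi=df/f'$
has a pole of order at least two. For $f=e^{c\xi}$, however, $df/f'$ has only
simple poles, and for $f=\wp$ it has none. For $f=\xi$, taking the trace shows
that $d\xi$ is the differential of a meromorphic function on $X$. That function
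has a single simple pole, so $X$ has genus zero. This is false for $q\ge3$.
\end{proof}

As $\rho$ runs through the rationals in $(0,1)\setminus\{\frac12\}$, the number
$\sigma=2(1-\rho)$ runs through all rationals in $(0,2)\setminus\{1\}$. So no
value of $\sigma$ can be removed from Theorem~\ref{collapse}. For the wave
(\ref{wave}) we have $a=1$ and
\[
\Psi_1(s)=-8\big(s-2(1-\rho)\big)\big(s-3(1-\rho)\big)
\big(s-\tfrac52-5\rho\big).
\]
The first two roots have least common denominator $q$, in agreement with
Theorem~\ref{collapse}.

Two values of $\rho$ are worth noting. For $\rho=\frac12$ the equation is the
Sawada--Kotera equation up to scaling, a shift and a change of frame. With $A=1$
we recover its known rational solution $v=8(\xi^2-4)/(\xi^2+4)^2$. For
$\rho=\frac3{10}$ we have $\alpha_1=2\alpha_2$, so the equation is Hamiltonian
\cite{kst}. Its wave (\ref{wave}) requires $m=12$, and the curve is
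$w^2=g(1-g^7)$, of genus three.

\subsection{Case $m=5$: periodic waves of genus two}

For $\sigma=\frac53$ a single equality among the coefficients of (\ref{olver}) is
enough to produce new waves.

\begin{prop}
Let the coefficients of (\ref{olver}) be real, with
\begin{equation}\label{hyp}
6272\,\alpha_3\alpha_5=27(3\alpha_1+\alpha_2)(17\alpha_2-5\alpha_1)\ne0 .
\end{equation}
Assume that $9\alpha_2(\alpha_1-5\alpha_2)+160\alpha_3\alpha_5\ne0$ and
$\alpha_0\alpha_2\ne2\alpha_3\alpha_4$. With the notation (\ref{shift}), define
$a,b_0,B,\nu$ by
\begin{equation}\label{par}
a=-\frac{9(3\alpha_1+\alpha_2)}{280\alpha_5},\quad
\beta_4=-\frac{10}{9}\alpha_5B,\quad
\beta_0=\frac{\alpha_1-5\alpha_2}{8}B,\quad \beta=\frac{\alpha_5B^2}{9}.
\end{equation}
Then for every constant $C$
\begin{equation}\label{cube}
u=b_0+g^3,\qquad 9g'^2=ag^5+Bg^2+C
\end{equation}
is a traveling wave of (\ref{olver}). For $C$ in a nonempty open interval, this
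gives real periodic waves of genus two.
\end{prop}

\begin{proof}
The two middle equations in (\ref{par}) are linear in $b_0$ and $B$. The two
assumed inequalities say that they have a unique solution and that $B\ne0$. The
last equation then fixes $\nu$. Substitution of (\ref{cube}) in (\ref{ode}) leads
to the system in Appendix~A, which is satisfied by (\ref{hyp}) and (\ref{par}).

For $C\ne0$ the representation is primitive, by (\ref{second}) and the formula
for $v''$ in Appendix~A. The quintic in (\ref{cube}) has simple zeros for all but
finitely many $C$, and then the genus is two. The polynomial $ag^5+Bg^2$ has two
real critical points, with second derivatives $2B$ and $-6B$. So one of them is
a strict local maximum, with value $M$, say. For small $C+M>0$ the quintic is
positive between two simple zeros near that point, and $g$ oscillates
periodically between them.
\end{proof}

By (\ref{cube}), $9g'''=(10ag^3+B)g'$. Thus $g$ is the profile of a traveling wave
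of the generalized Korteweg--de Vries equation with $p=3$, and its cube solves
the shifted Olver equation. This connects the two applications in \cite{vdv}.

\section{Concluding remarks}

For each equation covered by the Corollary, the infinite sequence of algebraic
systems in the modified method of simplest equation can be replaced by an
explicit finite list. The bound must depend on the coefficients of the equation.
Theorem~\ref{family} shows that the monomials of the Olver equation alone bound
neither the degree nor the genus of its waves.

Theorems~\ref{collapse} and \ref{family} determine exactly which first
fractional exponents occur in this family. They do not list all coefficient
values for which case (ii) occurs. For a given equation, that is decided by the
procedure of Sect.~2.2. We do not know whether periodic or exponentially
decaying waves of (\ref{olver}) can also have arbitrarily large genus.

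\appendix
\section{System of algebraic equations connected to Eq.~(\ref{cube})}

For $v=g^3$ we have $18g''=5ag^4+2Bg$ and
\begin{align*}
v'^2&=av^3+Bv^2+Cg^4,\qquad\qquad v''=\tfrac32av^2+Bv+\tfrac23Cg,\\
v''''&=3av'^2+(3av+B)v''+\tfrac23Cg''\\
&=\tfrac{15}2a^2v^3+\tfrac{15}2aBv^2+B^2v+\tfrac{140}{27}aCg^4
+\tfrac{20}{27}BCg .
\end{align*}
Insert these in the shifted equation (\ref{ode}) with zero right side. The
coefficients of $Cg^4$, $Cg$, $v^3$, $v^2$ and $v$ give
\begin{align*}
0&=\tfrac{140}{27}\alpha_5a+\tfrac12\alpha_1+\tfrac16\alpha_2,\\
0&=\tfrac{20}{27}\alpha_5B+\tfrac23\beta_4,\\
0&=\tfrac{15}{2}\alpha_5a^2+\tfrac12(\alpha_1+2\alpha_2)a+\tfrac13\alpha_3,\\
0&=\tfrac{15}{2}\alpha_5aB+\tfrac12(\alpha_1+\alpha_2)B+\tfrac32a\beta_4
+\tfrac12\beta_0,\\
0&=\alpha_5B^2+\beta_4B+\beta .
\end{align*}
The first, second, fourth and fifth equations are equivalent to (\ref{par}). The
third then becomes the equality in (\ref{hyp}).

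\end{document}
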